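\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1.2in]{geometry}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage[colorlinks,citecolor=purple,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{strategy}{Strategy}[section]
\newtheorem{property}{Property}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ul}{\underline{\lambda}}

\title{Beyond Momentum: A Trust-Region Method\\ with Accelerated Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On self-concordant and quasi-self-concordant functions, the fastest known second-order methods rely on a homotopy or on extrapolation, and Newton-type descent methods have polynomially worse bounds. We show that neither device is needed. We keep the classical trust-region (TR) step and change only the rule that selects the radius. Let $F_0$ be the initial gap and $D$ the radius of the initial sublevel set. On $M$-quasi-self-concordant functions, which include the logistic loss, the method needs $\tilde O((MD)^{2/3})$ iterations. This is optimal up to logarithms among all deterministic second-order methods. On self-concordant functions it needs $\tilde O(\sqrt{F_0})$ iterations, compared with the classical $O(F_0)$ for the damped Newton method. Both bounds are cases of one theorem, which also gives new rates for the classes in between and for sums. In particular, a quasi-self-concordant function can be minimized over a set with a $\nu$-self-concordant barrier in $\tilde O(\sqrt\nu+(MD)^{2/3})$ iterations. Finally, a parameter-free version keeps the optimal quasi-self-concordant rate and the $O(\epsilon^{-1/2})$ rate for Lipschitz Hessians. Both versions converge quadratically near a nondegenerate minimizer.
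\end{abstract}

\section{Introduction}
The trust-region (TR) method \cite{cgt,nw} is a standard way to globalize Newton's method. At a point $x$ with gradient $g$ and Hessian $H$, it solves
\begin{equation}\label{eq.tr}
\min_{d\in\R^n}\ m(d):=g^Td+\tfrac12d^THd\qquad\text{s.t.}\quad\|d\|\le\Delta,
\end{equation}
and it adjusts the radius $\Delta$ according to the ratio
\begin{equation}\label{eq.ratio}
\rho=\frac{f(x+d)-f(x)}{m(d)}.
\end{equation}

Its complexity theory for convex problems is recent. Jiang et al.\ \cite{utr} proved that their universal TR method (UTR) needs $O(\epsilon^{-1/2})$ iterations when the Hessian is Lipschitz continuous, as cubic regularization does \cite{np}. Sirotenko \cite{sirotenko} obtained this bound for the classical ratio test. Faster rates have come from extrapolation \cite{ms,carmon22,doikov26}, which was brought to TR methods in \cite{atr}. Extrapolation has a price. The fastest method of \cite{atr} loses local quadratic convergence, and on logistic regression accelerated methods are often slower than unaccelerated ones \cite{carmon22,atr}.

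Logistic regression and barrier problems have more structure than a Lipschitz Hessian, and their theory is also split into two levels. For $M$-quasi-self-concordant functions \cite{bach}, TR and regularized Newton methods need $\tilde O(MD)$ iterations \cite{ksj,doikov23}, where $D$ is the radius of the initial sublevel set. The better bound $\tilde O((MD)^{2/3})$ is reached by accelerated schemes with nested loops \cite{ball,doikov23}; see also the width-reduced methods of \cite{abs}. For self-concordant functions with initial gap $F_0$, the damped Newton method needs $O(F_0)$ steps \cite{nn}, while following a homotopy path needs $\tilde O(\sqrt{F_0})$ \cite{dn}.

Table~\ref{table} collects these results and suggests two questions. $(a)$ Can a descent method that only takes steps \eqref{eq.tr} from its current iterate be optimal on the problems where such methods work so well? $(b)$ The two faster bounds come from different devices. Can one method attain both, also on problems that mix the two structures?

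\begin{table}[t]
\centering\footnotesize
\caption{Iteration bounds for convex problems. A dash means that we quote no bound, and $\tilde O$ hides logarithms.}\label{table}
\begin{tabular}{lcccc}\toprule
Algorithm & Quasi-self-conc. & Self-conc. & Lipschitz Hessian & Extra device\\\midrule
UTR, classical TR \cite{utr,sirotenko} & -- & -- & $O(\epsilon^{-1/2})$ & none\\
Accelerated TR \cite{atr} & -- & -- & $\tilde O(\epsilon^{-2/7})$ & extrapolation\\
TR, regularized Newton \cite{ksj,doikov23} & $\tilde O(MD)$ & -- & -- & none\\
Proximal acceleration \cite{ball,doikov23} & $\tilde O((MD)^{2/3})$ & -- & -- & extrapolation\\
Damped Newton \cite{nn} & -- & $O(F_0)$ & -- & none\\
Path-following \cite{dn} & -- & $\tilde O(\sqrt{F_0})$ & -- & homotopy\\\midrule
\textbf{CTR-Simple} & $\tilde O((MD)^{2/3})$ & $\tilde O(\sqrt{F_0})$ & -- & none\\
\textbf{CTR-Adaptive} & $\tilde O((MD)^{2/3})$ & -- & $O(\epsilon^{-1/2})$ & none\\\bottomrule
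\end{tabular}
\end{table}

\paragraph{Contributions.}
We answer both questions with a curvature-controlled TR method (CTR). It chooses the radius from the curvature met along the step,
\[
\chi=(\nabla f(x+d)-\nabla f(x))^Td .
\]
The analysis of UTR rests on a property that gives, at each step, a decrease of the function \emph{or} of the gradient norm. Our steps decrease \emph{both} the function and a measure of stationarity, and the product of the two gains is bounded below (Property~\ref{prop.fasd}). Short steps therefore use up a budget that is only logarithmic in size, so most steps are long.

With a simple strategy, CTR minimizes a generalized self-concordant function of order $2+\alpha$, $\alpha\in[0,1]$, in
\[
\tilde O\Big(1+\big(MD^{1-\alpha}F_0^{\alpha/2}\big)^{2/(3-\alpha)}\Big)
\]
iterations (Theorem~\ref{thm.main} and Corollary~\ref{cor.gsc}). For a sum of such functions the bound is the largest of the individual bounds. This yields a large-update barrier method with $\tilde O(\sqrt\nu+(MD)^{2/3})$ iterations (Theorem~\ref{thm.barrier}). For $\alpha=0$ and $\alpha=1$ the exponents were known for the methods above, and what is new is that a plain TR iteration attains them. For $0<\alpha<1$ and for the mixed problem, we know of no earlier method of any kind with these bounds.

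We then give an adaptive strategy that needs no problem constants (Theorem~\ref{thm.adaptive}). Section~\ref{sec.lower} shows that the exponent $2/3$ is optimal and that the classical radius rule does not attain it. We do not prove optimality for $\alpha>0$. For Lipschitz Hessians we prove only the rate of \cite{utr}, and we do not treat nonconvex functions.

The idea comes from the gradient flow $\dot x=-g$. Along it, $f$ decreases at rate $\|g\|^2$ and $\log\|g\|$ at rate $g^THg/\|g\|^2$. The product of these rates is the squared speed in the Hessian metric, so the flow is short in that metric by the Cauchy--Schwarz inequality. Estimates of this kind are known for central paths \cite{nn08}. Monotonicity of the gradient norm along exact proximal steps is classical \cite{guler}, and balancing two potentials is the mechanism of width reduction \cite{ckmst,abs}. Our main technical point is that a discrete version holds for uncorrected TR steps, even when the multiplier jumps between iterations (Lemma~\ref{lem.two}).

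\section{The Curvature-Controlled Trust-Region Method}
We minimize a convex function $f$ on an open convex set $\X\subseteq\R^n$, and we look for $x$ with $f(x)-f^*\le\epsilon$. Write
\[
\|u\|_x^2=u^T\nabla^2f(x)u,\qquad \|u\|_{x,\lambda}^2=\|u\|_x^2+\lambda\|u\|^2 .
\]

\begin{assumption}\label{as.sc}
The function $f$ is $C^3$ on $\X$ and tends to $+\infty$ at every boundary point of $\X$. There are numbers $M_\lambda>0$, with $M_\lambda$ nonincreasing and $\lambda M_\lambda^2$ nondecreasing in $\lambda>0$, such that
\begin{equation}\label{eq.sc}
|\nabla^3f(x)[u,u,v]|\le M_\lambda\|u\|_x^2\|v\|_{x,\lambda}\qquad\text{for all }x\in\X,\ u,v\in\R^n,\ \lambda>0 .
\end{equation}
\end{assumption}

The main examples are the generalized self-concordant functions of Sun and Tran-Dinh \cite{std}, defined by
\begin{equation}\label{eq.gsc}
|\nabla^3f(x)[u,u,v]|\le M\|u\|_x^2\|v\|_x^{\alpha}\|v\|^{1-\alpha},\qquad\alpha\in[0,1].
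\end{equation}
They satisfy \eqref{eq.sc} with $M_\lambda=M\lambda^{-(1-\alpha)/2}$. The case $\alpha=1$ is self-concordance, and the barrier $s^{-q}$ has $\alpha=2/(q+2)$. The case $\alpha=0$ is quasi-self-concordance. It holds with $M=1$ for logistic regression with unit feature vectors, the convex test problem of \cite{utr}. A sum of convex functions satisfying \eqref{eq.sc} satisfies it with the largest of their $M_\lambda$.

\begin{assumption}\label{as.level}
There is a minimizer $x^*$, and $\|x-x^*\|\le D$ whenever $f(x)\le f(x_0)$.
\end{assumption}

We write $g_k=\nabla f(x_k)$, $H_k=\nabla^2f(x_k)$ and $F_k=f(x_k)-f^*$. The method has one input $\Delta_0>0$, an initial radius, which enters the bounds only through
\[
\LL=\log\big(e+\|g_0\|D/\epsilon\big)+|\log(D/\Delta_0)| .
\]
Outside the local analysis, $O(\cdot)$ hides absolute constants only. We fix $\theta=1/40$ and make no attempt to optimize it.

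\subsection{Overview of the Method}
For $\lambda>0$, the step $d(\lambda)=-(H+\lambda I)^{-1}g$ solves \eqref{eq.tr} with radius $\Delta=\|d(\lambda)\|$ and multiplier $\lambda$ \cite[Theorem 4.1]{nw}. We therefore select the radius through its multiplier. For $d=d(\lambda)$ define
\begin{gather*}
h=\|d\|_x^2,\qquad\delta=-g^Td=\|d\|_{x,\lambda}^2,\qquad\xi=\nabla f(x+d)-g-Hd,\\
\chi=(\nabla f(x+d)-g)^Td=\int_0^1\|d\|_{x+td}^2\,dt,\qquad\vartheta(\lambda)=M_\lambda\sqrt\chi .
\end{gather*}
We set $\chi=+\infty$ if $x+d\notin\X$. Since $\chi\ge f(x+d)-f(x)-g^Td$, the function $\vartheta$ is continuous with values in $[0,\infty]$. We will often use
\begin{equation}\label{eq.basic}
\nabla f(x+d)=\xi-\lambda d,\qquad\xi^Td=\chi-h,\qquad\lambda^2\|d\|^2\le\lambda\delta\le\|g\|^2 .
\end{equation}

\begin{algorithm}[ht]
\caption{A Curvature-Controlled Trust-Region Method (CTR)}\label{alg}
\KwData{$x_0\in\X$, $\Delta_0>0$}
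\For{$k=0,1,\dots$, as long as $g_k\ne0$}{
$\ul_k=2^{-k}\min_{j\le k}\|g_j\|/\Delta_0$\;
\eIf{$\ul_k$ passes}{$\lambda_k=\ul_k$\;}{
Try $2^{2^j}\ul_k$ for $j=0,1,\dots$; let $\lambda^+$ be the first value that passes and $\lambda^-$ the last value that failed\;
\While{the bracket $[\lambda^-,\lambda^+]$ is not tight}{
Try $\sqrt{\lambda^-\lambda^+}$; it replaces $\lambda^+$ if it passes and $\lambda^-$ otherwise\;}
$\lambda_k=\lambda^+$\;}
$x_{k+1}=x_k+d(\lambda_k)$\;}
\end{algorithm}

Algorithm~\ref{alg} evaluates one Hessian per iteration. Each trial costs one gradient and one shifted linear system. A strategy specifies when a multiplier \emph{passes} and when a bracket is \emph{tight}.

\begin{strategy}[The Simple Strategy]\label{st.simple}
A multiplier $\lambda$ passes if $\vartheta(\lambda)\le\theta$. A bracket is tight if $\vartheta(\lambda^+)\ge\theta/2$.
\end{strategy}

We measure stationarity by $W=\lambda(\delta+h-\chi)$. It turns out to be within three percent of $\lambda\delta=g^T(I+H/\lambda)^{-1}g$, which is a squared gradient norm that discounts directions of high curvature. A subscript $k$ refers to the accepted step at $x_k$.

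\begin{property}[Function-and-Stationarity-Decrease]\label{prop.fasd}
For every $k$,
\[
f(x_{k+1})\le f(x_k)-\frac{\delta_k}3\qquad\text{and}\qquad 0<W_{k+1}\le\Big(1-\frac{\chi_k}{3\delta_k}\Big)W_k .
\]
\end{property}

The product of the gains $\delta_k$ and $\chi_k/\delta_k$ is $\chi_k$, the quantity that the strategy controls.

\subsection{Basic Properties of the Method}
Assumption~\ref{as.sc} holds throughout this subsection. The first lemma shows that a small $\chi$ keeps the regularized Hessian stable along a step, however long the step is.

\begin{lemma}\label{lem.stable}
Let $x,x+d\in\X$, and define $\chi$ and $\xi$ as above for this arbitrary $d$. If $M_\lambda\sqrt\chi\le\tau$, then for all $v$ and all $s,t\in[0,1]$,
\[
\|v\|_{x+td,\lambda}^2\le e^{\tau}\|v\|_{x+sd,\lambda}^2,\qquad|\xi^Tv|\le e^{\tau/2}M_\lambda\chi\,\|v\|_{x+d,\lambda}.
\]
\end{lemma}
\begin{proof}
Polarizing \eqref{eq.sc} in $u$ gives $|\nabla^3f(y)[u,w,v]|\le M_\lambda\|u\|_y\|w\|_y\|v\|_{y,\lambda}$. Take $y=x+td$, $u=d$ and $w=v$. By symmetry of the third derivative,
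\[
\Big|\frac{d}{dt}\|v\|_{x+td,\lambda}^2\Big|\le M_\lambda\|d\|_{x+td}\,\|v\|_{x+td,\lambda}^2 .
\]
As $\int_0^1\|d\|_{x+td}\,dt\le\sqrt\chi$, the first claim follows. The second follows from the first, from \eqref{eq.sc}, and from $\xi^Tv=\int_0^1(1-t)\nabla^3f(x+td)[d,d,v]\,dt$.
\end{proof}

Let $B(x,y)=f(y)-f(x)-\nabla f(x)^T(y-x)\ge0$. Note that $B(x,x+d)+B(x+d,x)=\chi$.

\begin{lemma}\label{lem.breg}
Let $x,x+u\in\X$, $u\ne0$ and $B=B(x,x+u)$. The function $t\mapsto1/\|u\|_{x+tu,\lambda}$ is $(M_\lambda/2)$-Lipschitz, and
\[
\|u\|_{x,\lambda}\le\max\big\{\sqrt{8\lambda}\,\|u\|,\ 4\sqrt B,\ 8M_\lambda B\big\}.
\]
\end{lemma}
\begin{proof}
Let $a(t)=\|u\|_{x+tu,\lambda}$ and $a_0=a(0)$. By \eqref{eq.sc}, $|(a^2)'|\le M_\lambda a^3$, which is the first claim. Hence $a(t)\ge a_0/2$ for $0\le t\le t_0:=\min\{1,2/(M_\lambda a_0)\}$. If $a_0^2>8\lambda\|u\|^2$, then $\|u\|_{x+tu}^2\ge a_0^2/8$ on $[0,t_0]$. Therefore
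\[
B=\int_0^1(1-t)\|u\|_{x+tu}^2\,dt\ge\frac{a_0^2t_0}{16}=\min\Big\{\frac{a_0^2}{16},\frac{a_0}{8M_\lambda}\Big\}.\qedhere
\]
\end{proof}

We now estimate the effect of one step.

\begin{lemma}\label{lem.one}
Suppose that $\vartheta(\lambda)\le\theta$, and let $x'=x+d(\lambda)$. Then
\begin{gather}
|\chi-h|\le0.03\,\delta,\qquad0.97\,\lambda\delta\le W\le1.03\,\lambda\delta,\qquad f(x')\le f(x)-\delta/3,\label{eq.one}\\
f(x')-f(z)\le2\sqrt{\lambda\delta}\,\|x'-z\|+\delta\qquad\text{for all }z\in\X.\label{eq.gap}
\end{gather}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem.stable}, $\|d\|_{x+td,\lambda}^2\in[e^{-\theta}\delta,e^\theta\delta]$ for $t\in[0,1]$. Integrating gives the first two claims. It also gives $B(x,x')\le e^\theta\delta/2$, and the third claim follows from $f(x')-f(x)=-\delta+B(x,x')$.

Put $v=z-x'$ and $B=B(x',z)$. By \eqref{eq.basic}, $f(x')-f(z)=\lambda d^Tv-\xi^Tv-B$. We have $M_\lambda\sqrt\chi\le\theta$ and $\chi\le1.03\,\delta$, so Lemmas~\ref{lem.stable} and~\ref{lem.breg} give
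\[
|\xi^Tv|\le1.02\max\big\{\theta\sqrt{8\lambda\chi}\,\|v\|,\ 4\theta\sqrt{\chi B},\ 8\theta^2B\big\}\le\sqrt{\lambda\delta}\,\|v\|+\delta+B .
\]
Together with $\lambda\|d\|\le\sqrt{\lambda\delta}$, this proves \eqref{eq.gap}.
\end{proof}

The next lemma is the core of the analysis. The error $\xi$ can be very large in the Euclidean norm, so $\|g_k\|$ need not decrease. We show that $W$ does.

\begin{lemma}\label{lem.two}
Let $d$ be the step at $x$ with multiplier $\lambda$, and let $d'$ be the step at $x'=x+d$ with multiplier $\lambda'$. Primes refer to the second step. Suppose that $\vartheta,\vartheta'\le\theta$, and that $\lambda'\le\lambda$ or $\vartheta'\ge\theta/2$. Then
\[
W-W'\ge\tfrac12(\lambda\chi+\lambda'\chi').
\]
\end{lemma}
\begin{proof}
Put $S=\lambda\chi+\lambda'\chi'$, $\mu=\lambda+\lambda'$ and $w=\lambda d-\lambda'd'$.

\emph{An identity.} By \eqref{eq.basic}, $(H'+\lambda'I)d'=\lambda d-\xi$, that is, $w=\xi+H'd'$. Hence
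\[
\lambda'w^Td'=\lambda'h'+\xi^T(\lambda d-w)=\lambda'h'+\lambda(\chi-h)-\xi^Tw .
\]
Also $\|\lambda d\|^2-\|\lambda'd'\|^2=\|w\|^2+2\lambda'w^Td'$ and $W=\|\lambda d\|^2+2\lambda h-\lambda\chi$. These three equations give
\begin{equation}\label{eq.identity}
W-W'=S+\|w\|^2-2\,\xi^Tw .
\end{equation}

\emph{The size of $w$.} The point $z=x'-w/\mu$ equals $\frac\lambda\mu x+\frac{\lambda'}\mu(x'+d')$. By convexity,
\[
B:=B(x',z)\le\tfrac\lambda\mu B(x',x)+\tfrac{\lambda'}\mu B(x',x'+d')\le S/\mu .
\]
Since $M_\mu\le\min\{M_\lambda,M_{\lambda'}\}$, we have $M_\mu^2B\le\theta^2$, and so $8M_\mu B\le4\sqrt B$. Lemma~\ref{lem.breg}, with $u=-w/\mu$ and parameter $\mu$, now gives
\[
\|w\|_{x',\mu}\le\max\big\{\sqrt{8\mu}\,\|w\|,\ 4\sqrt{\mu S}\big\}\le4\sqrt{\mu(S+\|w\|^2)} .
\]

\emph{The error term.} We claim that $\mu\chi\le4S$. If $\lambda'\le\lambda$, then $\mu\chi\le2\lambda\chi$. Otherwise $\chi\le\theta^2/M_\lambda^2\le\theta^2/M_{\lambda'}^2\le4\chi'$, and the claim follows again. Lemma~\ref{lem.stable} with parameter $\mu$ yields
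\[
|\xi^Tw|\le1.02\,\theta\sqrt\chi\,\|w\|_{x',\mu}\le4.08\,\theta\sqrt{\mu\chi}\sqrt{S+\|w\|^2}\le\tfrac14(S+\|w\|^2).
\]
Substituting this in \eqref{eq.identity} completes the proof.
\end{proof}

The search in Algorithm~\ref{alg} is governed by the following lemma, proved in Appendix~\ref{app}.

\begin{lemma}\label{lem.search}
\emph{(i)} If $M_\lambda\|g\|\le\theta\sqrt\lambda/8$, then $\vartheta(\lambda)<\theta/2$.

\emph{(ii)} Let $\vartheta(\lambda)\le\theta/2$, and let $\eta\in(0,1]$ satisfy $\eta M_\lambda\sqrt{\delta(\lambda)}\le\theta/8$. Then $\vartheta(\lambda^-)\le\theta$ for all $\lambda^-\in[\lambda/(1+\eta),\lambda]$.
\end{lemma}

\begin{corollary}\label{cor.fasd}
With Strategy~\ref{st.simple}, every search terminates and Property~\ref{prop.fasd} holds.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem.search}(i), all large multipliers pass. The quantity $M_\lambda\sqrt\delta$ is bounded on $[\ul_k,\infty)$, so by (ii) a short enough bracket is tight. At iteration $k+1$, either $\lambda_{k+1}=\ul_{k+1}\le\ul_k\le\lambda_k$ or $\vartheta_{k+1}\ge\theta/2$. Thus Lemma~\ref{lem.two} applies, and Property~\ref{prop.fasd} follows from \eqref{eq.one}.
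\end{proof}

\section{The Method with the Simple Strategy}
In this section Algorithm~\ref{alg} uses Strategy~\ref{st.simple}.

\subsection{Global Convergence Rate}
Suppose that $F_K>\epsilon$, and let $N\ge1$. We split the indices $k<K$ into three sets:
\[
\mathcal F=\Big\{k:\delta_k\ge\frac{F_{k+1}}{16N}\Big\},\qquad
\mathcal R=\{k\notin\mathcal F:\lambda_k=\ul_k\},\qquad
\mathcal G=\{k\notin\mathcal F:\lambda_k>\ul_k\}.
\]

\begin{lemma}\label{lem.count}
Under Assumptions~\ref{as.sc} and~\ref{as.level},
\[
|\mathcal F|=O(N\LL),\qquad|\mathcal R|=O(\LL),\qquad\sum_{k\in\mathcal G}\frac{\chi_k}{\delta_k}=O(\LL).
\]
Moreover, $\lambda_k\ge NF_{k+1}/D^2$ for $k\notin\mathcal F$.
\end{lemma}
\begin{proof}
The gaps $F_k$ decrease, and $F_k\ge(1+\frac1{48N})F_{k+1}$ for $k\in\mathcal F$. Since $F_0\le\|g_0\|D$, this bounds $|\mathcal F|$.

Let $k\notin\mathcal F$. Then \eqref{eq.gap} with $z=x^*$ gives $F_{k+1}\le4D\sqrt{\lambda_k\delta_k}$. Hence
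\[
\lambda_k\ge\frac{F_{k+1}^2}{16D^2\delta_k}\ge\frac{NF_{k+1}}{D^2},\qquad W_k\ge\frac{\epsilon^2}{17D^2}.
\]
For $k\in\mathcal R$, the first inequality gives $2^{-k}\|g_0\|/\Delta_0\ge\epsilon/D^2$, so $k=O(\LL)$. Finally, let $l$ be the last index in $\mathcal G$. By Property~\ref{prop.fasd}, \eqref{eq.basic} and \eqref{eq.one},
\[
\frac{\epsilon^2}{17D^2}\le W_l\le1.03\,\|g_0\|^2\exp\Big(-\sum_{k\in\mathcal G,\,k<l}\frac{\chi_k}{3\delta_k}\Big).
\]
As $\chi_l/\delta_l\le1.03$, the bound on the sum follows.
\end{proof}

\begin{theorem}\label{thm.main}
Let Assumptions~\ref{as.sc} and~\ref{as.level} hold, and let $0<\epsilon<F_0$. Choose $N\ge1$ such that
\begin{equation}\label{eq.N}
M_{\lambda_*}\sqrt{F_0}\le N,\qquad\text{where }\lambda_*=NF_0/D^2 .
\end{equation}
Then Algorithm~\ref{alg} with Strategy~\ref{st.simple} finds a point with $f(x_k)-f^*\le\epsilon$ in $O(N\LL)$ iterations. Each of them makes $O(\log(2N\LL))$ trials. If $M_\lambda\equiv M$, the number of iterations is $O(M\sqrt{F_0\LL}+\LL)$.
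\end{theorem}
\begin{proof}
Let $k\in\mathcal G$ and $\hat\lambda=NF_{k+1}/D^2$. Then $\hat\lambda\le\min\{\lambda_k,\lambda_*\}$. The two monotonicity conditions in Assumption~\ref{as.sc} give
\[
F_{k+1}M_{\lambda_k}^2\le\frac{D^2}N\hat\lambda M_{\hat\lambda}^2\le\frac{D^2}N\lambda_*M_{\lambda_*}^2=F_0M_{\lambda_*}^2\le N^2 .
\]
The final bracket was tight, so $\chi_k\ge\theta^2/(4M_{\lambda_k}^2)$. Therefore
\[
\frac{\chi_k}{\delta_k}\ge\frac{\theta^2}{4M_{\lambda_k}^2}\cdot\frac{16N}{F_{k+1}}\ge\frac{4\theta^2}N .
\]
Lemma~\ref{lem.count} now gives $|\mathcal G|=O(N\LL)$, and so $K=O(N\LL)$.

If $M_\lambda\equiv M$, apply Lemma~\ref{lem.count} with $N=1$. Since $\sum_k\delta_k\le3F_0$, the Cauchy--Schwarz inequality gives
\[
\Big(\frac{\theta|\mathcal G|}{2M}\Big)^2\le\Big(\sum_{k\in\mathcal G}\sqrt{\chi_k}\Big)^2\le\sum_{k\in\mathcal G}\delta_k\sum_{k\in\mathcal G}\frac{\chi_k}{\delta_k}=O(F_0\LL).
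\]
The trials are counted in Appendix~\ref{app}.
\end{proof}

The number $N$ is not an input of the method. Solving \eqref{eq.N} for the classes \eqref{eq.gsc} gives the following.

\begin{corollary}\label{cor.gsc}
Let $f=\sum_if_i$, where each $f_i$ is convex and satisfies \eqref{eq.gsc} with constants $(M^{(i)},\alpha_i)$. With $M_\lambda=\max_iM^{(i)}\lambda^{-(1-\alpha_i)/2}$, Theorem~\ref{thm.main} holds for
\[
N=\max\Big\{1,\ \max_i\big(M^{(i)}D^{1-\alpha_i}F_0^{\alpha_i/2}\big)^{2/(3-\alpha_i)}\Big\}.
\]
\end{corollary}

Accelerated methods are usually analyzed in terms of the initial distance. For $\alpha=0$ we can do the same, even when no minimizer exists.

\begin{corollary}\label{cor.dist}
Let $f$ be $M$-quasi-self-concordant on $\R^n$, let $z\in\R^n$, and put $R=\max\{\|x_0-z\|,1/M\}$. Define $\LL$ with $R$ in place of $D$. Then $f(x_k)\le f(z)+\epsilon$ after $O((MR)^{2/3}\LL+\LL^3)$ iterations.
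\end{corollary}
\begin{proof}
Suppose that $f(x_K)>f(z)+\epsilon$, and let $k<K$. Taylor's formula and \eqref{eq.gsc} give $\|\xi_k\|\le M\chi_k\le\lambda_k/M$. By convexity, $g_{k+1}^T(x_{k+1}-z)\ge0$. With \eqref{eq.basic} this reads
\[
\|x_{k+1}-z\|^2\le(x_k-z+\xi_k/\lambda_k)^T(x_{k+1}-z).
\]
Hence $\|x_k-z\|\le R+K/M$ for all $k\le K$. The iteration count in Theorem~\ref{thm.main} used only the value $f(x^*)$ and the distances $\|x_k-x^*\|$. So it holds with $z$ in place of $x^*$ and $D=R+K/M$. If $K\le MR$, it gives $K=O((MR)^{2/3}\LL)$. Otherwise it gives $K=O(K^{2/3}(\LL+\log K))$, that is, $K=O(\LL^3)$.
\end{proof}

\subsection{Minimizing over a Convex Set}
Let $\X$ be bounded with diameter $D$, and let $\phi$ be a $\nu$-self-concordant barrier for $\X$. Suppose that $\X$ contains the closed ball of radius $\varrho$ around the minimizer $x_c$ of $\phi$. We want to minimize over $\X$ a convex $M$-quasi-self-concordant function $c$ with $\|\nabla c\|\le G$ on $\X$. Put $f_t=tc+\phi$ and $c^*=\inf_\X c$.

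We use the classical large-update barrier scheme with a factor $\beta\ge2$. Start from $x=x_c$ and $t=1/(20GD)$. While $t<2\nu/\epsilon$, multiply $t$ by $\beta$ and minimize $f_t$ to accuracy $1/20$, starting from the current point. For this we run Algorithm~\ref{alg} with $\Delta_0=D$ and $M_\lambda=\max\{2,M/\sqrt\lambda\}$, for the number of iterations given by Theorem~\ref{thm.main}.

\begin{theorem}\label{thm.barrier}
Let $\Gamma=\beta\nu(D/\varrho)(2+GD/\epsilon)$. The scheme returns $x\in\X$ with $c(x)-c^*\le\epsilon$ after a total of
\[
O\big((\sqrt{\beta\nu}+(MD)^{2/3})\log^2\Gamma\big)
\]
iterations of Algorithm~\ref{alg}.
\end{theorem}
\begin{proof}
We use $\nu\ge1$ and the standard inequality \cite[Section 5.3]{nesterov}
\begin{equation}\label{eq.mid}
\phi\big(\tfrac12(x+z)\big)\le\phi(x)+\nu\log2\qquad\text{for all }x,z\in\X .
\end{equation}
Suppose that $f_t(x)\le\min f_t+1/20$, which is true at the start. Comparing $x$ with $(x+z)/2$ gives $\frac t2(c(x)-c(z))\le\frac1{20}+\nu\log2$ for every $z\in\X$. Hence $c(x)-c^*\le2\nu/t$, which proves the final accuracy. It also shows that
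\[
f_{\beta t}(x)-\min f_{\beta t}\le\tfrac1{20}+(\beta-1)t\,(c(x)-c^*)\le2\beta\nu .
\]
Multiplying $c$ by a positive number does not change $M$. So Corollary~\ref{cor.gsc} applies to each stage with $N=O(\sqrt{\beta\nu}+(MD)^{2/3})$. Appendix~\ref{app} shows that $\LL=O(\log\Gamma)$ in each stage, and there are $O(\log\Gamma)$ stages.
\end{proof}

Calling an interior-point solver inside an accelerated method would multiply the two terms of this bound. For linear $c$ and constant $\beta$, the bound is $\tilde O(\sqrt\nu)$. The classical analysis of the same scheme with damped Newton steps gives $\tilde O(\nu)$ \cite{nn}. Bounds of order $\sqrt\nu$, up to logarithms, for large updates were obtained in \cite{prt} for primal-dual conic methods with modified proximity functions.

\subsection{Local Convergence}
\begin{theorem}\label{thm.local}
Under Assumptions~\ref{as.sc} and~\ref{as.level}, if $\nabla^2f(x^*)\succ0$, then $x_k\to x^*$ and $\|g_{k+1}\|=O(\|g_k\|^2)$.
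\end{theorem}
\begin{proof}
The minimizer is unique and $F_k\to0$, so $x_k\to x^*$. For large $k$, uniformly in $\lambda>0$, we have $\|d(\lambda)\|=O(\|g_k\|)$, $\chi=O(\|g_k\|^2)$ and $\|\xi\|=O(\|g_k\|^2)$. If $\lambda\ge\|g_k\|$, the monotonicity conditions in Assumption~\ref{as.sc} give $M_\lambda^2=O(1/\|g_k\|)$. So for large $k$,
\begin{equation}\label{eq.local}
\vartheta(\lambda)<\theta/2\qquad\text{for all }\lambda\ge\|g_k\| .
\end{equation}
Thus $\lambda_k=\ul_k$ or $\lambda_k<\|g_k\|$. In both cases $\lambda_k=O(\|g_k\|)$, and the claim follows from $g_{k+1}=\xi_k-\lambda_kd_k$.
\end{proof}

\section{The Adaptive Method}
Strategy~\ref{st.simple} needs $M_\lambda$. This is harmless for barriers, whose constant is normalized, but not for general losses. In this section $\X=\R^n$ and $f$ is convex. We give one rule, free of problem constants, for quasi-self-concordant functions and for functions with Lipschitz Hessian.

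\subsection{The Adaptive Framework}
We keep the ratio test and add one test on the gradient.

\begin{strategy}[The Adaptive Strategy]\label{st.adaptive}
A multiplier $\lambda$ passes if $\rho\ge1/4$ and $\|\xi\|^2\le\lambda\chi$. At iteration $k$, a bracket is tight if $\lambda^+\le(1+\frac1{k+1})\lambda^-$.
\end{strategy}

\begin{lemma}\label{lem.adec}
Every accepted step satisfies
\[
f(x_{k+1})\le f(x_k)-\tfrac14\lambda_k\|d_k\|^2,\qquad\|g_{k+1}\|^2\le\|g_k\|^2-\lambda_k\chi_k-\|H_kd_k\|^2 .
\]
\end{lemma}
\begin{proof}
The first claim holds because $-m(d)=h/2+\lambda\|d\|^2$. For the second, expand $g=-(Hd+\lambda d)$ and $\nabla f(x+d)=\xi-\lambda d$, and use $\xi^Td=\chi-h$. This gives
\[
\|g\|^2-\|\nabla f(x+d)\|^2=\|Hd\|^2+2\lambda\chi-\|\xi\|^2 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem.apass}
A multiplier $\lambda$ passes in each of the following cases:
\begin{itemize}
\item[(a)] $f$ is $M$-quasi-self-concordant and $\vartheta(\lambda)=M\sqrt{\chi/\lambda}\le\theta$;
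\item[(b)] $\nabla^2f$ is $L$-Lipschitz and $\lambda\ge4L\|d(\lambda)\|$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) We have $-m(d)\le\delta$, so \eqref{eq.one} gives $\rho\ge1/3$. Also $\|\xi\|^2\le M^2\chi^2\le\lambda\chi$.

(b) The model error is at most $L\|d\|^3/6\le\lambda\|d\|^2/24$, so $\rho\ge1/4$. Fix $d$ and consider the nonnegative function $b(y)=B(y,y+d)$. Its gradient is
\[
\nabla b(y)=\int_0^1\big(\nabla^2f(y+td)-\nabla^2f(y)\big)d\,dt,
\]
which is $2L\|d\|$-Lipschitz. A nonnegative function with an $\ell$-Lipschitz gradient satisfies $\|\nabla b\|^2\le2\ell b$. Since $\nabla b(x)=\xi$ and $b(x)\le\chi$, we get $\|\xi\|^2\le4L\|d\|\chi\le\lambda\chi$.
\end{proof}

The gradient norms do not increase. So all multipliers $\lambda\ge\bar\lambda$ pass, where $\bar\lambda=8M\|g_0\|/\theta$ in case (a), by Lemma~\ref{lem.search}(i), and $\bar\lambda=2\sqrt{L\|g_0\|}$ in case (b). Hence iteration $k$ makes $O(\log(k+2)+\log\log(4+\bar\lambda/\ul_k))$ trials.

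\subsection{Global Convergence}
\begin{theorem}\label{thm.adaptive}
Under Assumption~\ref{as.level}, Algorithm~\ref{alg} with Strategy~\ref{st.adaptive} finds a point with $f(x_k)-f^*\le\epsilon$ in
\begin{itemize}
\item[(a)] $O\big((1+MD)^{2/3}\LL\big)$ iterations if $f$ is $M$-quasi-self-concordant;
\item[(b)] $O\big(\sqrt{LD^3/\epsilon}+\LL\big)$ iterations if $\nabla^2f$ is $L$-Lipschitz.
\end{itemize}
\end{theorem}
\begin{proof}
Consider the iterations with $F_k>\epsilon$. For them $\|g_k\|\ge F_k/D>\epsilon/D$. By Lemma~\ref{lem.adec}, only $O(\LL)$ of them have $\|H_kd_k\|\ge\|g_k\|/2$. The others satisfy
\begin{equation}\label{eq.along}
\lambda_k\|d_k\|\ge\frac{\|g_k\|}2,\qquad F_k-F_{k+1}\ge\frac{\|d_k\|\,\|g_k\|}8\ge\frac{\|d_k\|}{8D}F_k .
\end{equation}
If in addition $\lambda_k=\ul_k$, then $2D\ge\|d_k\|\ge2^{k-1}\Delta_0$, so $k=O(\LL)$. It remains to count the iterations that satisfy \eqref{eq.along} and end with a tight bracket $[\lambda^-,\lambda_k]$.

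(a) Let $N=\max\{1,(MD)^{2/3}\}$. By \eqref{eq.along}, $O(N\LL)$ of these iterations have $\|d_k\|\ge D/N$. For the rest, $M^2\|d_k\|^2\le N$ and $\delta_k\le\|g_k\|\|d_k\|\le2\lambda_k\|d_k\|^2$. Hence $M_{\lambda_k}\sqrt{\delta_k}\le\sqrt{2N}$. Discard the $O(\sqrt N)$ iterations with $k+1<8\sqrt{2N}/\theta$. Since $\lambda^-$ failed, Lemma~\ref{lem.apass} gives $\vartheta(\lambda^-)>\theta$. Lemma~\ref{lem.search}(ii) with $\eta=1/(k+1)$ then forces $\vartheta(\lambda_k)>\theta/2$. Therefore
\[
\lambda_k\chi_k\ge\frac{\theta^2\lambda_k^2}{4M^2}\ge\frac{\theta^2\|g_k\|^2}{16M^2\|d_k\|^2}\ge\frac{\theta^2}{16N}\|g_k\|^2 .
\]
By Lemma~\ref{lem.adec}, this happens $O(N\LL)$ times.

(b) We have $\lambda_k\le2\lambda^-$, and so $\|d(\lambda^-)\|\le2\|d_k\|$. Since $\lambda^-$ failed, Lemma~\ref{lem.apass} gives $\lambda_k<16L\|d_k\|$. With \eqref{eq.along} we obtain $\|d_k\|^2\ge\|g_k\|/(32L)$ and $F_k-F_{k+1}\ge F_k^{3/2}/(46\sqrt{LD^3})$. Thus each such iteration increases $F_k^{-1/2}$ by at least $1/(92\sqrt{LD^3})$.
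\end{proof}

\subsection{Local Convergence}
\begin{theorem}
In both cases of Theorem~\ref{thm.adaptive}, if $\nabla^2f(x^*)\succ0$, then $x_k\to x^*$ and $\|g_{k+1}\|=O(\|g_k\|^2)$.
\end{theorem}
\begin{proof}
As in Theorem~\ref{thm.local}, it suffices to show that $\lambda_k=O(\|g_k\|)$. Either $\lambda_k=\ul_k$, or $\lambda_k\le2\lambda^-$ for a multiplier $\lambda^-$ that failed. For large $k$, such a multiplier is less than $\|g_k\|$ in case (a), by \eqref{eq.local}. In case (b) it is less than $4L\|d(\lambda^-)\|=O(\|g_k\|)$.
\end{proof}

So on quasi-self-concordant functions, the optimal global rate and local quadratic convergence are attained by the same iteration. The trade-off observed in \cite{atr} for Lipschitz Hessians does not arise on this class.

\section{Worst-Case Instances}\label{sec.lower}
\paragraph{All second-order methods.}
The exponent $2/3$ is known to be optimal for ball oracles \cite{ball}. For completeness, we prove it for the second-order oracle by adapting the chain construction of \cite{ass}.

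\begin{theorem}\label{thm.lower}
Let $T\ge2$ and $n\ge5T+1$. For every deterministic method that makes $T$ queries to $(f,\nabla f,\nabla^2f)$, there is a $12$-quasi-self-concordant function on $\R^n$ for which the output $x$ satisfies $f(x)-f^*\ge F_0/2$. Here $x_0=0$, $D=O(T^{3/2}\log T)$ and $\|g_0\|D/F_0=O(\sqrt T)$.
\end{theorem}
\begin{proof}
Let $\psi(s)=\sum_{j\ge4}s^j/j!$ for $s\ge0$, and $\psi(s)=0$ for $s\le0$. Then $\psi$ is convex and $C^3$, with $\psi\le\psi'$ and $0\le\psi'''\le2(1+\psi'')$. Put $p=4T$, and choose $s>0$ with $\gamma:=\psi'(s)=2p^2s$. Then $2\le s=O(\log p)$. The number $P=s\gamma-\psi(s)$ lies in $[s\gamma/2,s\gamma]$, and $\psi(a)-\gamma a\ge-P$ for all real $a$. For orthonormal $v_1,\dots,v_p$ and $v_{p+1}=0$, let $a_i=v_i-v_{i+1}$ and
\[
f(x)=\tfrac12\|x\|^2+\sum_{i=1}^p\big(\psi(a_i^Tx)-\gamma a_i^Tx\big)=\tfrac12\|x\|^2-\gamma v_1^Tx+\sum_{i=1}^p\psi(a_i^Tx).
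\]
Since $\|a_i\|\le\sqrt2$ and $\sum_i(a_i^Tu)^2\le4\|u\|^2$, condition \eqref{eq.gsc} holds with $\alpha=0$ and $M=12$.

Treat the output as query $T+1$. Choose each $v_j$ orthogonal to $v_1,\dots,v_{j-1}$ and to the first $\min\{j,T+1\}$ queries. The answer to query $j$ then depends only on $v_1,\dots,v_j$, so these choices can be made one at a time. The output has $a_i^Tx=0$ for $i>T$, hence $f(x)\ge-TP$. At the point of $\operatorname{span}\{v_i\}$ where all $a_i^Tx=s$, we have $f\le-pP+s^2p^3/2\le-2TP$. Thus $F_0\ge2TP$, and the gap of the output is at least $F_0/2$.

Finally, $f(x)\le0$ implies $\|x\|^2\le2pP\le4s^2p^3$. So we may take $D=4sp^{3/2}$, and $\|g_0\|=\gamma$ gives the last claim.
\end{proof}

\paragraph{The classical radius rule.}
The ratio test alone does not give the accelerated rate. For small $\zeta>0$, let
\[
f(y_1,y_2)=\exp(\zeta q),\qquad q=\log\cosh y_2-y_1 .
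\]
Write subscripts for directional derivatives of $q$. Then
\[
\|u\|_y^2=\zeta f\,(q_{uu}+\zeta q_u^2),\qquad
\nabla^3f[u,u,v]=\zeta f\,\big(q_{uuv}+\zeta q_v(q_{uu}+\zeta q_u^2)+2\zeta q_uq_{uv}\big).
\]
Since $|q_{uuv}|\le2q_{uu}\|v\|$, $|q_v|\le\sqrt2\|v\|$ and $|q_{uv}|\le\sqrt{q_{uu}}\|v\|$, the function is $5$-quasi-self-concordant for $\zeta\le1$.

A translation in $y_1$ multiplies $f$ by a constant, so it changes neither TR steps nor ratios. Start at $(0,2)$ and let $\tau=\tanh2$. As $\zeta\to0$, the model divided by $\zeta f$ tends to $-d_1+\tau d_2+\frac12(1-\tau^2)d_2^2$. For this limit, the multiplier $\tau/4-(1-\tau^2)\approx0.170$ gives the step $d\approx(5.87,-4)$, with $d_2=-4$ exactly, and the limiting ratio is about $0.64$. By continuity, for small $\zeta$ there is a radius whose step has $d_2=-4$, $d_1<6$ and $\rho\in(1/4,3/4)$.

The classical method \cite[Algorithm 4.1]{nw}, started with this radius, accepts the step and keeps the radius. By symmetry it then alternates between $y_2=2$ and $y_2=-2$ forever, and it needs at least $1/(9\zeta)$ iterations to halve $f$. By Corollary~\ref{cor.dist} with $z=(2/\zeta,2)$ and $\epsilon=f(x_0)/4$, CTR needs $O(\zeta^{-2/3}\log(1/\zeta))$.

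\appendix
\section{Technical Proofs}\label{app}
\paragraph{Proof of Lemma~\ref{lem.search}.}
We first prove a perturbation bound. Write $\chi[d]$ for the curvature of an arbitrary step $d$ from $x$. Suppose that $M_\lambda\sqrt{\chi[d]}\le\theta/2$ and $M_\lambda\|v\|_{x,\lambda}\le\theta/8$. We claim that $x+d+v\in\X$ and
\begin{equation}\label{eq.pert}
M_\lambda\sqrt{\chi[d+v]}\le e^{\theta/12}\big(M_\lambda\sqrt{\chi[d]}+\theta/7\big).
\end{equation}
Let $y=x+td$ with $t\in[0,1]$. Lemma~\ref{lem.stable} gives $M_\lambda\|v\|_{y,\lambda}\le\theta/7$. By the first claim of Lemma~\ref{lem.breg}, $M_\lambda\|v\|_{y+sv,\lambda}\le\theta/6$ for $s\in[0,1]$, as long as $y+sv\in\X$. So $f$ stays bounded on this segment, which therefore lies in $\X$. By \eqref{eq.sc}, $\nabla^2f(y+sv)\preceq e^{\theta/6}\nabla^2f(y)$. Taking $s=t$ gives
\[
\|d+v\|_{x+t(d+v)}\le e^{\theta/12}\big(\|d\|_{x+td}+\|v\|_{x+td}\big),
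\]
and \eqref{eq.pert} follows from Minkowski's inequality.

For (i), take $d=0$ and $v=d(\lambda)$, and note that $\|v\|_{x,\lambda}\le\|g\|/\sqrt\lambda$. For (ii), take $d=d(\lambda)$ and
\[
v=d(\lambda^-)-d(\lambda)=(\lambda-\lambda^-)(H+\lambda^-I)^{-1}d .
\]
The matrix here commutes with $H$ and has norm at most $\eta$, so $\|v\|_{x,\lambda}\le\eta\sqrt\delta$. Since $M_{\lambda^-}\le\sqrt2M_\lambda$, \eqref{eq.pert} gives $\vartheta(\lambda^-)\le\sqrt2\cdot0.65\,\theta\le\theta$. \qed

\paragraph{The number of trials in Theorem~\ref{thm.main}.}
Let $\bar\lambda=(8N\|g_0\|/\theta)^2/F_0$. Since $F_0\le\|g_0\|D$, we have $\bar\lambda\ge\lambda_*$. So \eqref{eq.N} gives $M_\lambda\|g_0\|\le\theta\sqrt\lambda/8$ for $\lambda\ge\bar\lambda$.

We claim that $\vartheta(\lambda)\le\theta/2$ for all $\lambda\ge\bar\lambda$, at every iteration. For $k=0$ this is Lemma~\ref{lem.search}(i). Suppose that it fails at some $k\ge1$. By that lemma and continuity, some $\lambda\ge\bar\lambda$ has $\vartheta(\lambda)=\theta/2$. Lemma~\ref{lem.two}, with this multiplier as $\lambda'$, gives $\lambda\chi\le2W_{k-1}\le2.06\|g_0\|^2$. But $\lambda\chi=\theta^2\lambda/(4M_\lambda^2)\ge16\|g_0\|^2$, a contradiction.

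While $F_k>\epsilon$, we have $\ul_k\ge2^{-k}\epsilon/(D\Delta_0)$ and $k=O(N\LL)$. Hence $\log(\bar\lambda/\ul_k)\le O(N\LL)$. So the first bracket is found after $O(\log(2N\LL))$ trials, and it has $\log(\lambda^+/\lambda^-)=O(N\LL)$.

Now let $\lambda$ be a multiplier that passes. By \eqref{eq.one}, $\delta\le3F_0$ and $\|d\|\le2D$. If $\lambda\ge\lambda_*$, then $M_\lambda^2\delta\le3N^2$. If $\lambda\le\lambda_*$, Lemma~\ref{lem.stable} gives $\delta\le e^\theta(\chi+\lambda\|d\|^2)$, and so
\[
M_\lambda^2\delta\le e^\theta\big(\theta^2+4D^2\lambda_*M_{\lambda_*}^2\big)\le5N^3 .
\]
By Lemma~\ref{lem.search}(ii), a bracket with $\lambda^+/\lambda^-\le1+\theta/(18N^{3/2})$ is tight. Each bisection halves $\log(\lambda^+/\lambda^-)$, so $O(\log(2N\LL))$ further trials suffice. \qed

\paragraph{The logarithmic factor in Theorem~\ref{thm.barrier}.}
Here $\|\cdot\|_y$, its dual norm $\|\cdot\|_y^*$ and $B$ refer to $\phi$. For $y,z\in\X$ and $s=\|z-y\|_y$, we use two standard inequalities \cite[Section 5.1]{nesterov}:
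\[
B(y,z)\ge s-\log(1+s),\qquad\|\nabla\phi(z)-\nabla\phi(y)\|_y^*\le\frac s{1-s}\quad\text{if }s<1 .
\]
Let $y$ minimize $f_t$, so that $\|\nabla\phi(y)\|\le tG$. For $z\in\X$, \eqref{eq.mid} gives $B(y,\frac12(y+z))\le\nu\log2+tGD/2$. As $s-\log(1+s)\ge s/2-1$, it follows that $\|z-y\|_y\le7\nu+2tGD$. Apply this to $z=x_c$ and to $z=x_c+\varrho v$, for each unit vector $v$. We get $\|\nabla^2\phi(y)\|^{1/2}\le(14\nu+4tGD)/\varrho$.

Now let $f_t(x)\le f_t(y)+1/20$. Since $c$ is convex, $B(y,x)\le1/20$, and so $\|x-y\|_y\le1/2$. Therefore
\[
\|\nabla f_{\beta t}(x)\|\le\beta tG+\|\nabla\phi(y)\|+\|\nabla^2\phi(y)\|^{1/2}\le(\beta+1)tG+\frac{14\nu+4tGD}\varrho .
\]
A stage is started only when $t<2\nu/\epsilon$. Hence $\|\nabla f_{\beta t}(x)\|D=O(\Gamma)$ and $\LL=O(\log\Gamma)$. \qed

\begin{thebibliography}{99}\small
\bibitem{cgt} A. R. Conn, N. I. M. Gould, and Ph. L. Toint. \emph{Trust Region Methods}. SIAM, 2000.
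\bibitem{nw} J. Nocedal and S. J. Wright. \emph{Numerical Optimization}, 2nd ed. Springer, 2006.
\bibitem{utr} Y. Jiang, C. He, C. Zhang, D. Ge, B. Jiang, and Y. Ye. Beyond nonconvexity: A universal trust-region method with new analyses. arXiv preprint, 2023.
\bibitem{np} Yu. Nesterov and B. T. Polyak. Cubic regularization of Newton method and its global performance. \emph{Math. Program.}, 108, 2006.
\bibitem{sirotenko} C. Sirotenko. On the universality of simple trust-region algorithms. arXiv:2607.19647, 2026.
\bibitem{ms} R. D. C. Monteiro and B. F. Svaiter. An accelerated hybrid proximal extragradient method for convex optimization and its implications to second-order methods. \emph{SIAM J. Optim.}, 23, 2013.
\bibitem{carmon22} Y. Carmon, D. Hausler, A. Jambulapati, Y. Jin, and A. Sidford. Optimal and adaptive Monteiro--Svaiter acceleration. \emph{NeurIPS}, 2022.
\bibitem{doikov26} N. Doikov. Primal acceleration of Newton's method. arXiv:2608.21359, 2026.
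\bibitem{atr} Y. Jiang, C. Zhang, B. Jiang, and Y. Ye. Accelerating trust-region methods: An attempt to balance global and local efficiency. arXiv:2511.00680, 2025.
\bibitem{bach} F. Bach. Self-concordant analysis for logistic regression. \emph{Electron. J. Stat.}, 4, 2010.
\bibitem{ksj} S. P. Karimireddy, S. U. Stich, and M. Jaggi. Global linear convergence of Newton's method without strong-convexity or Lipschitz gradients. arXiv:1806.00413, 2018.
\bibitem{doikov23} N. Doikov. Minimizing quasi-self-concordant functions by gradient regularization of Newton method. arXiv:2308.14742, 2023.
\bibitem{ball} Y. Carmon, A. Jambulapati, Q. Jiang, Y. Jin, Y. T. Lee, A. Sidford, and K. Tian. Acceleration with a ball optimization oracle. \emph{NeurIPS}, 2020.
\bibitem{abs} D. Adil, B. Bullins, and S. Sachdeva. Unifying width-reduced methods for quasi-self-concordant optimization. \emph{NeurIPS}, 2021.
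\bibitem{nn} Yu. Nesterov and A. Nemirovskii. \emph{Interior-Point Polynomial Algorithms in Convex Programming}. SIAM, 1994.
\bibitem{dn} P. Dvurechensky and Yu. Nesterov. Global performance guarantees of second-order methods for unconstrained convex minimization. CORE Discussion Paper, 2018.
\bibitem{nn08} Yu. Nesterov and A. Nemirovski. Primal central paths and Riemannian distances for convex sets. \emph{Found. Comput. Math.}, 8, 2008.
\bibitem{guler} O. G\"uler. On the convergence of the proximal point algorithm for convex minimization. \emph{SIAM J. Control Optim.}, 29, 1991.
\bibitem{ckmst} P. Christiano, J. A. Kelner, A. Madry, D. A. Spielman, and S.-H. Teng. Electrical flows, Laplacian systems, and faster approximation of maximum flow in undirected graphs. \emph{STOC}, 2011.
\bibitem{std} T. Sun and Q. Tran-Dinh. Generalized self-concordant functions: A recipe for Newton-type methods. \emph{Math. Program.}, 178, 2019.
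\bibitem{nesterov} Yu. Nesterov. \emph{Lectures on Convex Optimization}, 2nd ed. Springer, 2018.
\bibitem{prt} J. Peng, C. Roos, and T. Terlaky. \emph{Self-Regularity: A New Paradigm for Primal-Dual Interior-Point Algorithms}. Princeton University Press, 2002.
\bibitem{ass} Y. Arjevani, O. Shamir, and R. Shiff. Oracle complexity of second-order methods for smooth convex optimization. \emph{Math. Program.}, 178, 2019.
\end{thebibliography}

\end{document}
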